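# Analytical Floquet solution of mechanically dressed dipole-dipole interactions with retardation and radiative decay

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the retarded equations of motion of two coupled Lorentz oscillators, one of which moves periodically with arbitrary amplitude and waveform. Under an explicit smallness condition, these equations reduce exactly to a time-local system, apart from a transient that decays on the light transit time. For slow drives, we prove that each complex quasienergy is the cycle average of a static retarded resonance, with an error of order $\gamma_0(\omega_M/\omega_0)^2$, and we give the dynamics for all times. To first order in the coupling, the same average holds at any subluminal speed, except near parametric resonances, where we bound the instability threshold from both sides. The solution gives the position, width and amplitude of the sidebands. The superradiant and subradiant branches cross without repelling, each sideband comb is skewed, and in the near field a nonresonant drive shortens the subradiant lifetime.

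## I. INTRODUCTION

Two nearby emitters share superradiant and subradiant modes [1], whose frequencies and widths are set by the retarded field that passes between them [2,3]. Mechanical motion makes this coupling time dependent. For an atom facing an oscillating mirror, Glaetzle *et al.* [4] found a decay rate modified by a Bessel function of the mirror amplitude. Later work treated three-dimensional fields [5] and atom pairs [6] near an adiabatically moving mirror. Recently, Obeso Jureidini *et al.* [7] derived amplification thresholds for a dipole moving near a lossy surface, extending a perfect-mirror analysis by Belyanin *et al.* Their thresholds assume instantaneous feedback and omit terms of order $v/c$.

The closest work is that of Chang, Akbari, Filipovich and Hughes [8]. They simulated two Lorentz oscillators (LOs) of frequency $\omega_0$ at a separation $R_0+R_M\sin\omega_Mt$, using the Liénard-Wiechert solver PyCharge [9]. They observed sidebands spaced by $\omega_M$, and matched the peak positions to a numerically diagonalized Floquet model with a lossless, instantaneous $1/R^3$ coupling. That model has no linewidths and no error estimate. Reference [8] also describes crossing/anticrossing behavior, symmetric lateral peaks, and a longer lifetime under strong driving.

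In this paper, we solve the retarded equations of Ref. [8] analytically in the point-dipole limit, with no Markov or rotating-wave assumption and no expansion in the mechanical amplitude. We obtain the whole long-lived spectrum with proven orders of error, and use it to examine these three features.

Our first step uses the "special solutions" of Ryabov and Driver for equations with small delays [10]. These were extended to neutral equations by Győri and Pituk [11], and the same idea has been applied to radiation damping [12]. We prove the version we need, with explicit constants. The main new results are the quasienergy formulas that follow from it.

Section II gives the equations of motion, Sec. III the Floquet solution, and Sec. IV its consequences. We conclude in Sec. V. The field calculation and the proofs are in Appendices A–D.

## II. TWO MOVING OSCILLATORS: RETARDED EQUATIONS OF MOTION

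We use units with $\omega_0=c=1$. Let $\gamma=\gamma_0/\omega_0$, where $\gamma_0=q^2\omega_0^2/(6\pi\epsilon_0m_{\rm eff}c^3)$ is the free-space decay rate, and let $\mu=\omega_M/\omega_0$.

Dipole 2 is at rest at the origin. Dipole 1 moves on an axis, with position $x(t)=\xi(\mu t)$, where $\xi$ is any smooth, positive, $2\pi$-periodic waveform and $|\dot x|<1$. Both dipoles point along the same transverse direction. The period is $T=2\pi/\mu$, and $\langle\cdot\rangle$ denotes a cycle average.

The LO equations of Ref. [8] are

$$\ddot d_n+\gamma\dot d_n+d_n=\tfrac32\gamma F_n,\qquad n=1,2. \tag{1}$$

For point dipoles, the Liénard-Wiechert fields give (Appendix A)

$$F_1(t)=-\frac{d_2}{x^3}-(1-\chi\dot x)\left(\frac{\dot d_2}{x^2}+\frac{\ddot d_2}{x}\right), \tag{2}$$

$$F_2(t)=-\frac{(1-\dot x^2-x\ddot x)(d_1+x\dot d_1)}{\kappa^3x^3}-\frac{\ddot d_1}{\kappa^2x},\qquad \kappa=1+\dot x. \tag{3}$$

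In Eq. (2), $x$ and $\dot x$ are taken at time $t$, and $d_2$ and its derivatives at $t-x(t)$. In Eq. (3), everything is taken at the time $t'$ defined by $t=t'+x(t')$. The choice $\chi=0$ is the model of Ref. [8], while $\chi=1$ adds the magnetic force on the moving dipole. Our results hold for both. The initial data are Lipschitz histories of $d_n$ and $\dot d_n$ on $[-h,0]$, with $h=\max x$.

At a fixed separation, the modes $d_1=\pm d_2\propto e^{-i\omega t}$ satisfy

$$1-\omega^2-i\gamma\omega\pm2K(\omega,x)=0,\qquad K(\omega,x)=\frac{3\gamma}{4}\,\frac{e^{i\omega x}(1-i\omega x-\omega^2x^2)}{x^3}. \tag{4}$$

The usual coherent and dissipative couplings [2] are given by $K(1,x)=g(x)-i\gamma_{12}(x)/2$, where

$$\gamma_{12}(x)=\frac{3\gamma}{8}\int_{-1}^{1}(1+y^2)\cos(xy)\,dy. \tag{5}$$

Thus $|\gamma_{12}|<\gamma$, and $\gamma_{12}$ is positive and strictly concave for $0<x\le\pi/2$.

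For small $\gamma$, the implicit function theorem gives a unique root $\omega_\pm(x)$ of Eq. (4) near 1. With $K$ and $\partial_\omega K$ evaluated at $\omega=1$,

$$\omega_\pm=1+\delta_\pm-\frac{K^2}{2}-\frac{\gamma^2}{8}\pm\delta_\pm\partial_\omega K+O(\gamma^3),\qquad\delta_\pm=\pm K-\frac{i\gamma}{2}. \tag{6}$$

The static linewidths are $\gamma_\pm(x)=-2\,{\rm Im}\,\omega_\pm(x)$.

## III. FLOQUET THEORY WITH RETARDED PERIODIC COUPLING

### A. Exact time-local equation

Let $Z=(d_1,d_2,\dot d_1,\dot d_2)^T$, with norm $|Z|=\max_n(|d_n|^2+|\dot d_n|^2)^{1/2}$. Write Eq. (1) as $\dot Z=AZ+L_t[Z]$, where $A$ generates the free undamped oscillation and $L_t$ contains the damping and the retarded fields.

Let $P_n,Q_n,S_n$ be the coefficients of $d,\dot d,\ddot d$ in $F_n$. Then

$$|L_t[Z]|\le\alpha\sup_{[t-h,t]}|Z|+\beta\sup_{[t-h,t]}|\dot Z|, \tag{7}$$

with $\alpha=\gamma+\frac32\gamma\max_{n,t}(P_n^2+Q_n^2)^{1/2}$ and $\beta=\frac32\gamma\max_{n,t}|S_n|$. Define

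$$\lambda=\alpha+\beta,\qquad s=\lambda h+\beta,\qquad\zeta=1.4\,s.$$

**Theorem 1.** *If $s\le1/6$, there is a unique continuous, real, $T$-periodic matrix $B(t)$ with $\|B\|\le2\lambda$ such that every solution of*

$$\dot Z=[A+B(t)]Z \tag{8}$$

*solves Eq. (1). Let $\Phi_B$ denote the propagator of Eq. (8). The iteration $B_0=0$, $B_{k+1}(t)=L_t[\Phi_{B_k}(\cdot,t)]$ satisfies $\|B-B_k\|\le2\lambda\zeta^k$. For every solution $Z$ of Eq. (1), there is a solution $Z_*$ of Eq. (8) with*

$$|Z(t)-Z_*(t)|\le3hD_0\,\zeta^{\lfloor t/h\rfloor+1},\qquad t\ge0, \tag{9}$$

*where $D_0=\sup_{[-h,0]}|\dot Z-(A+B)Z|$.*

The long-lived spectrum therefore consists of four Floquet solutions, each of the form $e^{-i\varepsilon t}$ times a periodic function. The complex quasienergies $\varepsilon$ are defined modulo $\mu$, and the set is invariant under $\varepsilon\to-\varepsilon^*$.

Below, the constants in $O(\cdot)$ depend only on the waveform $\xi$ and, in Theorem 3, on the chosen range of $\mu$.

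### B. Slow drives

**Theorem 2.** *Suppose that $\gamma_{12}$ does not vanish on the range of $\xi$. For all sufficiently small $\gamma$ and $\mu$, in any ratio, the quasienergies are*

$$\varepsilon_\pm=\bar\omega_\pm+O(\gamma\mu^2),\qquad\bar\omega_\pm\equiv\langle\omega_\pm(x(t))\rangle, \tag{10}$$

*together with two partners at $-\bar\omega_\pm^*+O(\gamma\mu^2)$. For histories with $|Z|,|\dot Z|\le1$, the amplitudes $z_n=d_n+i\dot d_n$ satisfy, for all $t\ge0$,*

$$z_{1,2}(t)=C_+e^{-i\phi_+(t)}\pm C_-e^{-i\phi_-(t)}+O\big((\gamma+\mu)e^{-c_0\gamma t}\big). \tag{11}$$

*Here $\phi_\pm(t)=\int_0^t\omega_\pm(x(\tau))\,d\tau$, $C_\pm=[z_1(0)\pm z_2(0)]/2$, and $c_0>0$ depends only on $\xi$.*

The drive may be slower or faster than both the mode splitting and the decay rate. When $\omega_M$ is comparable to $g$, as in Ref. [8], the error in Eq. (10) is of third order in the coupling. The oscillator energies are proportional to $|z_n|^2$, so Eq. (11) also gives the populations.

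### C. Fast drives

For fast motion the delay and the Doppler factors are strongly modulated. Their effect nevertheless cancels from the cycle average.

Near a resonance $\mu=2/N$, with $N$ a positive integer, we need the coefficients

$$p_1=\frac{3\gamma}{4}\left\langle e^{iN\mu t-ix}\left(\frac1{x^3}+\frac{i}{x^2}+\frac{2\chi-1}{x}\right)\right\rangle,\qquad p_2=\frac{3\gamma}{4}\left\langle e^{iN\mu t+ix}\left(\frac1{x^3}-\frac{i}{x^2}+\frac1x\right)\right\rangle. \tag{12}$$

Set $p=(p_1+p_2)/2$, $p'=(p_1-p_2)/2$, $\Gamma_\pm=\gamma\pm\langle\gamma_{12}\rangle$ and $\Theta=|2\langle g\rangle-i\Gamma_+/2|$.

**Theorem 3.** *Let $\mu$ lie in a compact subset of $(0,1/\max|\xi'|)$.*

*(a) If $\gamma/|\sin T|$ is sufficiently small, then*

$$\varepsilon_\pm=1-\frac{i\gamma}{2}\pm\langle K(1,x(t))\rangle+O\!\left(\frac{\gamma^2}{|\sin T|}\right). \tag{13}$$

*(b) Let $\mu=2(1-\Delta)/N$, with $\Delta/\gamma$ fixed and $\gamma$ sufficiently small. All solutions decay if $2|p|<\min(\Gamma_+,\Gamma_-)$. For $\Delta=\langle g\rangle$, there is an exponentially growing solution if*

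$$\frac{\Gamma_-}{2}+\frac{|p'|^2}{\Theta-|p|}<|p|<\Theta. \tag{14}$$

Equation (13) is Eq. (10) to first order in $\gamma$. At this order it has no velocity correction of any power.

## IV. RESULTS

For harmonic motion, we write $x=x_0(1-a\cos\theta)$, with $x_0=\omega_0R_0/c$, $a=R_M/R_0$ and $\theta=\mu t+\pi/2$. We also define $\nu=\sqrt{1-a^2}$ and $g_s=3\gamma/(4x_0^3)$.

The parameters of Ref. [8] are $\gamma=1.71\times10^{-5}$ and $x_0=0.2096$. For $a\le0.8$ and $\omega_M\le5g(x_0)$, they give $\alpha<0.351$, $\beta<6.2\times10^{-4}$ and $h<0.378$. Hence $s<0.14$, and Theorem 1 covers this entire range. For the three cases simulated there, $\zeta<0.005$.

The remaining numbers in this section are evaluations of asymptotic formulas. We have not computed the error constants of Theorems 2 and 3.

### A. Line positions and crossings

The lines lie at ${\rm Re}\,\varepsilon_\pm+l\mu$, with $l$ an integer. For a slow drive, ${\rm Re}\,\bar\omega_\pm=1\pm\langle g\rangle+O(\gamma^2)$, where

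$$\langle g\rangle=g_s\left[\frac{1+a^2/2}{\nu^5}-\frac{x_0^2}{2\nu}+O(x_0^4)\right]. \tag{15}$$

The first term is the renormalized coupling found in Ref. [8], and the second is the leading retardation correction. At $a=0$, Eq. (4) reproduces their static value $g=79.7\gamma_0$.

The two combs overlap when $2\langle g\rangle\approx l\mu$. In the lossless Hamiltonian of Ref. [8], the combinations $d_1\pm d_2$ obey independent Hill equations, so the upper and lower branches cannot repel. Equations (2) and (3) break this exchange symmetry, because only one dipole moves.

Theorem 2 shows that no gap opens even then. The linewidths differ by $2\langle\gamma_{12}\rangle+O(\gamma^2)$, which is much larger than the error in Eq. (10). The two quasienergies thus stay apart in the complex plane and vary continuously with $a$, while their real parts pass through each other. For $\omega_M=5g(x_0)$, the first such crossing is at $a\approx0.52$.

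### B. Sideband amplitudes

Expand $e^{-i(\phi_\pm-\bar\omega_\pm t)}=\sum_lc_l^\pm e^{-il\mu t}$. Then Eq. (11) gives

$$\int_0^\infty z_{1,2}\,e^{i\omega t}dt=\sum_l\left[\frac{iC_+c_l^+}{\omega-\bar\omega_+-l\mu}\pm\frac{iC_-c_l^-}{\omega-\bar\omega_--l\mu}\right]+O\!\left(\frac{\gamma+\mu}{\gamma}\right). \tag{16}$$

The peaks are of order $1/\gamma$, and all lines in a comb have the same width.

Now take the weak-coupling and near-field limits, in that order, at fixed $b=g_s/\mu$. The phase integral is done with Kepler's true anomaly $f$, defined by $\tan(f/2)=\sqrt{(1+a)/(1-a)}\,\tan(\theta/2)$. It satisfies $d\theta/(1-a\cos\theta)^3=\nu^{-5}(1+a\cos f)^2df$. Up to phases fixed by the time origin,

$$c_l^\pm=\left\langle e^{il\theta\mp i\psi}\right\rangle,\qquad\psi=\frac{b}{\nu^5}\left[\Big(1+\frac{a^2}{2}\Big)(f-\theta)+2a\sin f+\frac{a^2}{4}\sin2f\right]. \tag{17}$$

The two combs are mirror images, $|c_l^-|=|c_{-l}^+|$. Neither is symmetric about its own center, as we now show.

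Differentiating the standard Fourier series of $(y-a\cos\theta)^{-1}$ twice at $y=1$ gives $(1-a\cos\theta)^{-3}=\sum_lG_le^{il\theta}$, with

$$G_l=\left(\frac{1-\nu}{a}\right)^{|l|}\frac{l^2\nu^2+3|l|\nu+3-\nu^2}{2\nu^5}>0. \tag{18}$$

Parseval's identity, applied to $e^{\mp i\psi}$ and its derivatives, gives $\sum_l|c_l^\pm|^2=1$, $\sum_ll\,|c_l^\pm|^2=0$, and

$$\sum_ll^3|c_l^\pm|^2=\pm\langle\psi'^3\rangle=\pm b^3\sum_{\substack{j+k+l=0\\ j,k,l\neq0}}G_jG_kG_l. \tag{19}$$

Every term in the last sum is positive. Each comb is therefore skewed away from $\omega_0$, for every $0<a<1$.

The asymmetry persists in the ratio of the second sidebands even as $a\to0$. Expanding Eq. (17),

$$c^+_{\pm2}=\tfrac38\,a^2b\,(3b\pm2)+O(a^4). \tag{20}$$

The outer-to-inner amplitude ratio is 5 for $\omega_M=g_s$ and $13/7$ for $\omega_M=5g_s$. At $\omega_M=3g_s/2$, the inner second sideband vanishes at this order.

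### C. Lifetimes

For a slow drive, the linewidths $\bar\gamma_\pm=-2\,{\rm Im}\,\varepsilon_\pm$ obey

$$\bar\gamma_\pm=\langle\gamma_\pm(x(t))\rangle+O(\gamma\mu^2)\ \ge\ \min_t\gamma_\pm(x(t))-O(\gamma\mu^2). \tag{21}$$

To this accuracy, no waveform gives a longer lifetime than the best static position on its own path. By Theorem 3(a), the same holds to first order in $\gamma$ for fast nonresonant drives.

If $x\le\pi/2$ throughout the motion, Jensen's inequality gives $\langle\gamma_{12}\rangle<\gamma_{12}(\langle x\rangle)$ for every nonconstant waveform. In the regimes of Theorems 2 and 3(a), *the drive then strictly shortens the lifetime of the longest-lived mode*, compared with dipoles held at the mean separation.

For harmonic motion, Eq. (5) gives

$$\langle\gamma_{12}\rangle=\frac{3\gamma}{8}\int_{-1}^1(1+y^2)J_0(ax_0y)\cos(x_0y)\,dy, \tag{22}$$

which is the free-space, two-dipole counterpart of the mirror formula in Ref. [4].

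In the near field, $\gamma_{12}\approx\gamma(1-x^2/5)$ and ${\rm Im}\,\partial_\omega K\approx-3\gamma/2$. The second-order terms of Eq. (6) then add $2g\gamma$ to both widths, so that

$$\frac{\bar\gamma_\pm}{\gamma_0}\approx(1\pm1)\mp\frac{x_0^2}{5}\left(1+\frac{a^2}{2}\right)+\frac{2\langle g\rangle}{\omega_0}. \tag{23}$$

For the parameters of Ref. [8], $\bar\gamma_-$ rises from about $0.011\gamma_0$ at $a=0$ to about $0.013\gamma_0$ at $a=0.35$, and $\bar\gamma_+$ also rises slightly. Our solution therefore does not support the lifetime extension suggested there. What the drive does increase is the number of exchange cycles per lifetime: to leading order, $\langle g\rangle/\bar\gamma_-$ grows by the factor $\nu^{-5}$.

The last term of Eq. (23) is about a quarter of the subradiant width for these parameters. It comes from the frequency-independent damping in Eq. (1). It cancels from the static subradiant width if $\gamma\omega$ in Eq. (4) is replaced by the Abraham-Lorentz form $\gamma\omega^3$.

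### D. Parametric threshold

The bound of Sec. IV C can fail at the resonances of Theorem 3(b), through the parametric mechanism also studied in Ref. [7]. For $N=1$ and small $x_0$ and $a$, we have

$$|p|\approx\tfrac32g_sa,\qquad|p'|=O(g_sax_0^2),\qquad\Gamma_-\approx\gamma x_0^2/5.$$

The stability and instability conditions then agree to leading order. As $\gamma\to0$, with the drive tuned to twice the subradiant frequency, the threshold amplitude is

$$\frac{R_M}{R_0}=\frac{4}{45}\left(\frac{\omega_0R_0}{c}\right)^5\left[1+O(x_0^2)\right]. \tag{24}$$

Two of the five powers come from the subradiant suppression of the decay rate.

## V. CONCLUSIONS

We have obtained an analytical solution for two mechanically dressed, retardation-coupled LOs, a problem previously treated by simulation and a lossless Floquet model. The long-lived dynamics obeys an exact four-dimensional equation. Its quasienergies are cycle averages of the static complex resonances, to all orders in the coupling for slow motion, and to first order at any nonresonant subluminal speed. This determines the sideband amplitudes, rules out anticrossings for slow drives, and bounds the lifetime that a nonresonant drive can achieve.

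The results concern Eq. (1) with point dipoles. Finite-size effects, saturation, time dilation and velocity corrections to the self-force lie outside this model. Theorem 1 has explicit constants, while Theorems 2 and 3 are asymptotic. We have run no simulations. Equations (20) and (23) offer direct tests for solvers such as PyCharge.

## Appendix A: Fields of the moving dipoles

Consider a charge $Q$ with axial velocity $v$ toward the receiver, transverse displacement $y$, and retarded distance $r$. Its Liénard-Wiechert field [13], multiplied by $4\pi\epsilon_0$, is

$$\mathbf E=Q\,\frac{(\mathbf n-\mathbf v)(1-|\mathbf v|^2)+r\,\mathbf n\times[(\mathbf n-\mathbf v)\times\dot{\mathbf v}]}{r^2(1-\mathbf n\cdot\mathbf v)^3},\qquad\mathbf B=\mathbf n\times\mathbf E.$$

To first order in $y$, the retarded time is unchanged and $n_\perp=-y/r$. Summing over the two charges, with $\sum Qy=d$, gives

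$$E_\perp=-\frac{(1-v^2+r\dot v)(d+r\dot d)}{(1-v)^3r^3}-\frac{\ddot d}{(1-v)^2r}.$$

Setting $v=-\dot x$ gives Eq. (3). For the force on dipole 1 we set $v=0$. The magnetic term is $\dot x\sum(n_\perp E_\parallel-E_\perp)=-\dot x(d_2/x^3+E_\perp)$, which gives Eq. (2).

Direct differentiation verifies the equivalent forms

$$F_1=-\frac{d_2}{x^3}-\frac{\dot d_2}{x^2}-(1-\chi)\frac{\ddot d_2}{x}-\chi\frac{d}{dt}\frac{\dot d_2(t-x)}{x}, \tag{A1}$$

$$\kappa F_2=-\frac{d_1}{x^3}-\frac{d}{dt'}\frac{d_1+x\dot d_1}{\kappa x^2}. \tag{A2}$$

## Appendix B: Proof of Theorem 1

The delays are bounded below and the retarded times are bi-Lipschitz functions of $t$. The method of steps therefore gives a unique locally Lipschitz solution of Eq. (1). Suprema of derivatives are understood as essential suprema.

*Construction of $B$.* On continuous periodic matrices with $\|B\|\le2\lambda$, define $\mathcal T[B](t)=L_t[\Phi_B(\cdot,t)]$. All solutions of Eq. (8) solve Eq. (1) exactly when $B=\mathcal T[B]$.

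Since $e^{At}$ is an isometry, $\|\Phi_B(\tau,t)\|\le e^{2\lambda|t-\tau|}$. Equation (7) then gives

$$\|\mathcal T[B]\|\le\lambda(1+2\beta)e^{2\lambda h}\le\lambda e^{2s}<1.4\lambda.$$

Next suppose that $\dot Y=(A+B)Y+D$ on $[t-h,t]$, with $Y(t)=0$ and $|D|\le M$. Then $|Y|\le hMe^{2\lambda h}$ and $|\dot Y|\le(1+2\lambda)hMe^{2\lambda h}+M$. Hence

$$|L_t[Y]|\le M\left[\lambda h(1+2\beta)e^{2\lambda h}+\beta\right]\le Ms\,e^{2s}\le\zeta M. \tag{B1}$$

Apply this to $Y=\Phi_B(\cdot,t)-\Phi_{B'}(\cdot,t)$, for which $M=\|B-B'\|e^{2\lambda h}$. The first inequality in Eq. (B1), with the propagator exponentials combined as $e^{2\lambda(\tau'-\tau)}e^{2\lambda(t-\tau')}\le e^{2\lambda h}$, yields

$$\|\mathcal T[B]-\mathcal T[B']\|\le e^{2\lambda h}\left[\lambda h(1+2\beta)+\beta\right]\|B-B'\|\le\zeta\|B-B'\|.$$

Since $\zeta<1/4$, the contraction principle gives existence, uniqueness and the convergence rate.

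*Attraction.* For a solution $Z$ of Eq. (1), let $D=\dot Z-(A+B)Z$. For $t\ge0$,

$$D(t)=L_t[Z-\Phi_B(\cdot,t)Z(t)].$$

Equation (B1) therefore gives $|D(t)|\le\zeta\sup_{[t-h,t]}|D|$.

Let $D_j$ be the supremum of $|D|$ on $[(j-1)h,jh]$. Then $D_j\le\zeta\max(D_j,D_{j-1})$, and so $D_j\le\zeta^jD_0$. The function

$$Z_*(t)=Z(t)+\int_t^\infty\Phi_B(t,\tau)D(\tau)\,d\tau$$

solves Eq. (8). With $j=\lfloor t/h\rfloor+1$, the integral is at most $hD_0\zeta^je^{2\lambda h}/(1-\zeta e^{2\lambda h})\le3hD_0\zeta^j$. ∎

## Appendix C: Proof of Theorem 2

*Step 1: trial solutions.* Let $\Omega_0(x)$ be the matrix with eigenvectors $(1,\pm1)^T$ and eigenvalues $\omega_\pm(x)$. Then $\Omega_0-1$ and its $x$-derivatives are $O(\gamma)$. Consider complex vectors $\mathbf d=(d_1,d_2)^T$ that solve

$$i\dot{\mathbf d}=\Omega\,\mathbf d,\qquad\Omega=\Omega_0(x)+\dot x\,\Omega_1(x),$$

with a smooth $\Omega_1=O(\gamma)$ to be chosen. Then $\ddot{\mathbf d}=-(\Omega^2+i\dot\Omega)\mathbf d$, and for $0\le\tau\le h$,

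$$\mathbf d(t-\tau)=\Big[e^{i\Omega_0\tau}+i\dot x\!\int_0^\tau\!e^{i\Omega_0(\tau-y)}(\Omega_1-y\Omega_0')e^{i\Omega_0y}dy+O(\gamma\mu^2)\Big]\mathbf d(t).$$

Each delay and each coefficient in Eqs. (2) and (3) equals its static value, plus $\dot x$ times a smooth function of $x$, plus $O(\mu^2)$. The residual of Eq. (1) is therefore

$$\left[\mathcal R_0(x)+\dot x\,\mathcal R_1(x)+O(\gamma\mu^2)\right]\mathbf d(t).$$

Equation (4) gives $\mathcal R_0=0$.

The term $\ddot{\mathbf d}$ contributes $-\Omega_0\Omega_1-\Omega_1\Omega_0-i\Omega_0'$ to $\mathcal R_1$. All other contributions carry a factor $\gamma$ and are affine in $\Omega_1$. Thus

$$\mathcal R_1=-2\Omega_1+\gamma\,\mathcal A(x)[\Omega_1]+\gamma\,\mathcal N(x),$$

where the linear map $\mathcal A$ and the matrix $\mathcal N$ are bounded uniformly in $\gamma$, together with their derivatives. Choosing $\Omega_1=\gamma(2-\gamma\mathcal A)^{-1}\mathcal N$ leaves a residual $O(\gamma\mu^2)$.

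*Step 2: comparison with the exact generator.* The matrix

$$W=\begin{pmatrix}1&1\\-i\Omega&i\Omega^*\end{pmatrix}$$

is invertible for small $\gamma$. The trial solutions and their complex conjugates therefore span the solutions of an equation $\dot Z=(A+\tilde B)Z$, with $\tilde B=O(\gamma)$ real and periodic.

Step 1 states that $\tilde B-\mathcal T[\tilde B]=O(\gamma\mu^2)$. Since $\|\mathcal T[\tilde B]\|\le\lambda[1+O(\gamma)]$ and $\lambda\ge\gamma$, we have $\|\tilde B\|\le2\lambda$. The contraction estimate then gives $B-\tilde B=O(\gamma\mu^2)$.

*Step 3: removing the branch mixing.* In the basis $(1,\pm1)^T$,

$$\Omega=\begin{pmatrix}\Lambda_+&\dot x\,m_+\\ \dot x\,m_-&\Lambda_-\end{pmatrix},\qquad\Lambda_\pm=\omega_\pm(x)+\dot x\,e_\pm(x),$$

where $m_\pm(x)$ and $e_\pm(x)$ are $O(\gamma)$. The term $\dot x\,e_\pm(x)$ is the derivative of a periodic function, so $\langle\Lambda_\pm\rangle=\bar\omega_\pm$.

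By hypothesis, ${\rm Im}(\Lambda_--\Lambda_+)=\gamma_{12}+O(\gamma^2+\gamma\mu)$ has a fixed sign, and its modulus lies between two positive multiples of $\gamma$. Integrating from $-\infty$ or $+\infty$, according to that sign, gives periodic solutions $w_\pm=O(\mu)$ of

$$i\dot w_\pm=(\Lambda_\pm-\Lambda_\mp)w_\pm+\dot x\,m_\pm.$$

For $U=\begin{pmatrix}1&w_+\\w_-&1\end{pmatrix}$, the matrix $\Omega U-i\dot U-U\,{\rm diag}(\Lambda_+,\Lambda_-)$ has only the entries $\dot x\,m_\pm w_\mp=O(\gamma\mu^2)$. The periodic changes of variables $W$ and $U$ thus turn the exact Eq. (8) into

$$i\dot{\mathbf y}=[{\rm diag}(\Lambda_j)+E(t)]\,\mathbf y,\qquad\|E\|=O(\gamma\mu^2), \tag{C1}$$

with $(\Lambda_j)=(\Lambda_+,\Lambda_-,-\Lambda_+^*,-\Lambda_-^*)$.

*Step 4: quasienergies.* Let $\varepsilon$ be a quasienergy of Eq. (C1). Choose the real number $\vartheta$ so that $V=(1-\vartheta)\,{\rm Im}\,\Lambda_++\vartheta\,{\rm Im}\,\Lambda_-$ has mean ${\rm Im}\,\varepsilon$. Write the Floquet solution as $\mathbf y=\exp(-it\,{\rm Re}\,\varepsilon+\int_0^tV)\,\mathbf f$, with $\mathbf f$ periodic. Then

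$$(H_j+iY_j)f_j=(E\mathbf f)_j,\qquad H_j=i\partial_t+{\rm Re}(\varepsilon-\Lambda_j),\qquad Y_j=V-{\rm Im}\,\Lambda_j.$$

On periodic $L^2$ functions, $H_j$ is self-adjoint with spectrum ${\rm Re}(\varepsilon-\langle\Lambda_j\rangle)+\mu\mathbb Z$. Let $\ell_R$ be the distance of this spectrum from zero, and let $\ell_I=|{\rm Im}(\varepsilon-\langle\Lambda_j\rangle)|=|\langle Y_j\rangle|$.

The function $Y_j$ is a real multiple of ${\rm Im}(\Lambda_--\Lambda_+)$. It therefore has a fixed sign, and $c_1\ell_I\le|Y_j|\le c_2\ell_I$ with constants that depend only on $\xi$. The imaginary part of the quadratic form and the triangle inequality give

$$\|(H_j+iY_j)f_j\|\ge\max(c_1\ell_I,\ \ell_R-c_2\ell_I)\|f_j\|\ge c_3(\ell_R+\ell_I)\|f_j\|.$$

Summing the squares over $j$ shows that $\varepsilon$ lies within $O(\|E\|)$ of some $\langle\Lambda_j\rangle$, modulo $\mu$.

The same holds with $E$ replaced by $\tau E$ for $0\le\tau\le1$. By continuity, each connected cluster of the four resulting discs contains as many quasienergies as centers. This proves Eq. (10).

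*Step 5: dynamics.* Since $|\gamma_{12}|<\gamma$, we have ${\rm Im}\,\Lambda_j\le-2c_0\gamma$ for some $c_0>0$. By Duhamel's formula, dropping $E$ changes the propagator of Eq. (C1) by at most

$$\|E\|\,t\,e^{(\|E\|-2c_0\gamma)t}=O(\mu^2e^{-c_0\gamma t}).$$

Furthermore, $U=1+O(\mu)$, $W$ differs from its free value by $O(\gamma)$, and $\int_0^t\dot x\,e_\pm\,d\tau=O(\gamma)$ uniformly in $t$. The transient in Eq. (9) is $O(\gamma e^{-c_0\gamma t})$. Together these estimates give Eq. (11). ∎

## Appendix D: Proof of Theorem 3

Theorem 1 gives $B=B_1+O(\gamma^2)$, where $B_1$ is the force evaluated on free oscillations. With $u_n=e^{it}(d_n+i\dot d_n)/2$, Eq. (1) becomes

$$i\dot u_n=\tfrac12\gamma e^{it}\dot d_n-\tfrac34\gamma e^{it}F_n.$$

To first order in $\gamma$, the one-period propagator is found by averaging the right-hand side over free oscillations $e^{-i\sigma t}$, with $\sigma=\pm1$.

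Insert $d_2=e^{-i\sigma t}$ in Eq. (A1) and integrate the last term by parts. This gives

$$-\langle e^{it}F_1\rangle=\left\langle e^{i(1-\sigma)t+i\sigma x}\left(\frac1{x^3}-\frac{i\sigma}{x^2}-\frac{1-\chi+\chi\sigma}{x}\right)\right\rangle. \tag{D1}$$

For $F_2$, use Eq. (A2) with $dt=\kappa\,dt'$ and $de^{it}/dt'=i\kappa e^{it}$. Integration by parts removes every factor of $\kappa$:

$$-\langle e^{it}F_2\rangle=\left\langle e^{i(1-\sigma)t'+ix}\left(\frac1{x^3}-\frac{i}{x^2}-\frac{\sigma}{x}\right)\right\rangle. \tag{D2}$$

The boundary terms vanish for $\sigma=1$. They also vanish for $\sigma=-1$ when $T=N\pi$, and are $O(\Delta)$ near that resonance. After multiplication by $3\gamma/4$, both averages equal $\bar K=\langle K(1,x)\rangle$ for $\sigma=1$. For $\sigma=-1$ at resonance, they equal $p_1$ and $p_2$.

*Part (a).* In the variables $(z_n,z_n^*)$, the unperturbed one-period propagator has the double eigenvalues $e^{\mp iT}$, separated by $2|\sin T|$. The off-diagonal blocks are $O(\gamma)$. Eliminating them leaves

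$$e^{-iT}\left[1-iT\begin{pmatrix}-i\gamma/2&\bar K\\ \bar K&-i\gamma/2\end{pmatrix}\right]+O\!\left(\frac{\gamma^2}{|\sin T|}\right).$$

The displayed matrix is normal, so its eigenvalues shift by at most the norm of the remainder. This gives Eq. (13).

*Part (b).* In the frame rotating at $1-\Delta$, the one-period propagator is $1-iT\mathcal G+O(\gamma^2)$, where $\mathcal G$ is the real-linear map

$$(\mathcal G\mathbf u)_{1,2}=(\Delta-i\gamma/2)u_{1,2}+\bar Ku_{2,1}+p_{1,2}\,u_{2,1}^*.$$

Since $\mathcal G/\gamma$ is independent of $\gamma$, strict stability or exponential instability of $i\dot{\mathbf u}=\mathcal G\mathbf u$ carries over to Eq. (1) for small $\gamma$.

With $u_\pm=(u_1\pm u_2)/\sqrt2$, this system satisfies

$$\frac{d}{dt}\|\mathbf u\|^2=-\Gamma_+|u_+|^2-\Gamma_-|u_-|^2+4\,{\rm Im}(p\,u_1^*u_2^*)\le-\left[\min(\Gamma_+,\Gamma_-)-2|p|\right]\|\mathbf u\|^2.$$

This proves the stability condition.

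For $\Delta=\langle g\rangle$,

$$(\mathcal G\mathbf u)_+=(2\langle g\rangle-i\Gamma_+/2)u_++pu_+^*-p'u_-^*,\qquad(\mathcal G\mathbf u)_-=-\frac{i\Gamma_-}{2}u_--pu_-^*+p'u_+^*.$$

The $++$ block has real determinant $\Theta^2-|p|^2>0$, and its inverse has norm $1/(\Theta-|p|)$. The Schur complement is therefore the map $u\mapsto-pu^*$ plus a map of norm at most $\Gamma_-/2+|p'|^2/(\Theta-|p|)$.

Under Eq. (14) this norm is less than $|p|$, so the Schur complement reverses orientation. The real $4\times4$ matrix $-i\mathcal G$ then has a negative determinant, and hence a positive real eigenvalue. ∎
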